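\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nonreduced theta divisors by deformation]{Stable bundles with nonreduced theta divisors, by deformation of a direct sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitching showed that the theta divisor of a stable bundle over a curve can contain a multiple of the theta divisor of a generic stable bundle $V$. We give a short proof, by deforming the direct sum of a rank two bundle and a polystable bundle in an explicit one-parameter family. No classification of maximal subbundles is needed. The argument works in every genus $g \geq 2$ and for every stable $V$ of degree zero which has a theta divisor. It also yields symplectic examples.
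\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth projective curve of genus $g \geq 2$ over $\C$, and $J = \Pic^{g-1}(X)$. A vector bundle $V$ of degree zero on $X$ \textsl{has a theta divisor} if $h^0(N \otimes V) = 0$ for some $N \in J$. In that case the $N$ with $h^0(N \otimes V) > 0$ are the points of a nonzero effective divisor $\Theta_V \subset J$, whose scheme structure we recall in \S\ref{sec:mult}. Beauville's survey \cite{B2} gives the background.

On a Petri curve of genus at least four, the theta divisor of a general stable bundle is reduced and irreducible (Brivio \cite{Br}). Stable bundles whose theta divisors are reducible were found by Raynaud (see Pauly's appendix to \cite{H}) and by Beauville \cite{B1}. Hitching then showed that multiple components occur as well:

\begin{theorem}[{\cite[Theorem 1.2]{H}}] \label{thm:H}
Assume $g \geq 4$, and let $V$ be a generic stable bundle of degree zero and rank $n \geq 1$, with theta divisor $\Theta_V$. If $2 \leq t < n(g-1)$ and $r \geq tn+2$, then some stable bundle $W$ of degree zero and rank $r$ has a theta divisor satisfying $\Theta_W \geq (t-1)\Theta_V$.
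\end{theorem}

The purpose of this note is to give a simpler proof. The argument needs fewer hypotheses, and establishes the following.

\begin{theorem} \label{thm:main}
Assume $g \geq 2$. Let $V_1, \ldots, V_k$ be pairwise nonisomorphic stable bundles of degree zero and ranks $n_1, \ldots, n_k$, each having a theta divisor. Let $t_i$ be integers with $1 \leq t_i \leq n_i g$. Then there is a stable bundle $W$ of degree zero and rank $2 + \sum t_i n_i$ which has a theta divisor satisfying
\[ \Theta_W \ \geq \ \sum_{i} (t_i - 1)\, \Theta_{V_i} . \]
Moreover, $\Theta_W$ has a component lying in none of the $\Theta_{V_i}$.
\end{theorem}

To obtain Theorem \ref{thm:H}, take $V_1 = V$ and $t_1 = t$, and let the remaining $V_i$ be $r - tn - 2$ distinct line bundles of degree zero, different from $V$, each with $t_i = 1$. Choosing $V$ to be a line bundle and $t \in \{2,3\}$ gives the next statement, which appears in \cite[Corollary 1.3]{H} for $g \geq 5$.

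\begin{corollary}
For $g \geq 2$ and $r \geq 4$, the curve $X$ carries a stable bundle of rank $r$ with reducible theta divisor. For $g \geq 3$ and $r \geq 5$, the theta divisor can be taken to be both reducible and nonreduced.
\end{corollary}

The shape of the bundles is due to Hitching: $W$ contains an extension $E$ of $V^{\oplus t}$ by a line bundle $L$ of degree $-1$, and this forces the multiple component. (Similar bundles $E$ occur in Ballico--Russo \cite{BR}.) Most of the proof in \cite{H}, the only earlier one we know, is concerned with the stability of $W$. It classifies the degree $-1$ subbundles of $E$ by induction on $t$, using a theorem of Russo and Teixidor i Bigas, a result of Hwang and Ramanan, and a lifting criterion of Choe and Hitching. It then counts the extensions in which each kind of subbundle destabilizes. The theta divisor is handled with Hirschowitz's lemma and Laszlo's singularity theorem.

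We use none of these results. Writing $U = \bigoplus V_i^{\oplus t_i}$, we let $W$ degenerate to $F \oplus U$, where $F$ is stable of rank two, while keeping a filtration with quotients $L$, $U$ and $L^{-1}$. A destabilizing subbundle $G \subset W$ would come with nonzero maps $G \to L^{-1}$ and $L \to W/G$. Such maps persist in the limit, but on $F \oplus U$ they cannot both exist. The tools required are Riemann--Roch, Serre duality, cohomology and base change, and the projectivity of the Quot scheme.

Our use of the Quot scheme follows the standard proof that stability is an open condition \cite[Proposition 2.3.1]{HL}. The idea of looking for $W$ near a polystable bundle was suggested by the local description of the moduli space at such a point (Laszlo \cite{La}), although the proof does not rely on that description. For stability of successive extensions with generic pieces, proved by degenerating the curve instead, see Teixidor i Bigas \cite{T}.

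In \S\ref{sec:ext} we choose three extensions, and in \S\ref{sec:main} we assemble them and prove Theorem \ref{thm:main}. In \S\ref{sec:symp} we show that the same family can be made symplectic.

\section{Three auxiliary extensions} \label{sec:ext}

With the notation of Theorem \ref{thm:main}, set $U = \bigoplus V_i^{\oplus t_i}$. Semistable bundles of degree zero form an abelian category whose simple objects are the stable bundles. Hence any subsheaf or quotient bundle of $U$ of degree zero is a direct summand of $U$, and is a sum of copies of the $V_i$.

The bundle $U$ has a theta divisor, and by Serre duality so does $U^*$. Choose $N_0 \in J$ outside $\Theta_U \cup \Theta_{U^*}$ and an effective divisor $D_0$ of degree $g-2$ on $X$. Put $L = N_0^{-1}(D_0)$, a line bundle of degree $-1$. Since $L^{-1}$ is a subsheaf of $N_0$, we have
\begin{equation} \label{eq:L}
\Hom(L, U) = 0 \qquad \text{and} \qquad \Hom(U, L^{-1}) = 0 .
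\end{equation}

The first lemma is a version of \cite[Lemma 2.2]{H}. The linear independence condition in its proof is familiar from \cite{BGN}.

\begin{lemma} \label{lem:EQ}
There are extensions
\[ 0 \to L \to E \to U \to 0 \qquad \text{and} \qquad 0 \to U \to Q \to L^{-1} \to 0 \]
such that every nonzero subsheaf of $E$ has negative degree, and every nonzero quotient bundle of $Q$ has positive degree.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\dim \Ext^1(V_i, L) \geq n_i g \geq t_i$. For each $i$, choose linearly independent classes $e_{i1}, \ldots, e_{it_i}$ in this space. Together they define an extension $E$ of $U$ by $L$.

Suppose $0 \neq G \subset E$ has degree $\geq 0$. The image of $G$ in $U$ has degree $\leq 0$, and nonzero subsheaves of $L$ have negative degree. So $G \cap L = 0$, and $G$ maps isomorphically onto a degree zero subsheaf of $U$. Consequently some nonzero map $V_i \to U$ lifts to $E$. This map is given by a nonzero vector $\lambda \in \C^{t_i}$, and the fact that it lifts means that $\sum_j \lambda_j e_{ij} = 0$, a contradiction.

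To obtain $Q$, apply the same construction to $U^*$ and dualize.
\end{proof}

The second lemma is classical; compare Lange--Narasimhan \cite[Proposition 1.1]{LN} and the proof of \cite[Theorem 3.3]{H}.

\begin{lemma} \label{lem:F}
A general extension $0 \to L \to F \to L^{-1} \to 0$ is stable and has a theta divisor.
\end{lemma}

\begin{proof}
The class of $F$ lies in $H^1(L^2)$, which has dimension $g+1 \geq 3$. A line subbundle of $F$ of degree $\geq 0$ injects into $L^{-1}$, and its image contains $L^{-1}(-x)$ for some $x \in X$. Then $L^{-1}(-x)$ lifts to $F$, so the class of $F$ lies in the one-dimensional kernel of $H^1(L^2) \to H^1(L^2(x))$. As $x$ varies, these kernels cover a set of dimension at most two. Thus a general $F$ is stable.

Fix a general $N \in J$. Then $h^0(N \otimes L) = 0$ and $h^1(N \otimes L) = 1$, and $H^0(N \otimes L^{-1})$ is spanned by one section $\sigma$. Multiplication by $\sigma$ gives a map $L^2 \to N \otimes L$ with torsion cokernel, and hence a surjection $H^1(L^2) \to H^1(N \otimes L)$. This sends the class of $F$ to the coboundary of $\sigma$. For general $F$ the coboundary is therefore nonzero, and $h^0(N \otimes F) = 0$.
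\end{proof}

\section{Stable bundles whose theta divisors have multiple components} \label{sec:main}

\subsection{The family and its stability} \label{sec:family}

Fix $E$, $Q$ and $F$ as in Lemmas \ref{lem:EQ} and \ref{lem:F}, and cover $X$ by two affine open sets $X_1$ and $X_2$. The three extensions split over each $X_j$. They are therefore given by transition matrices
$\left(\begin{smallmatrix} 1 & a \\ 0 & 1 \end{smallmatrix}\right)$,
$\left(\begin{smallmatrix} 1 & b \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 1 & c \\ 0 & 1 \end{smallmatrix}\right)$
respectively, where
\[ a \colon U \to L, \qquad b \colon L^{-1} \to U, \qquad c \colon L^{-1} \to L \]
are homomorphisms over $X_1 \cap X_2$. For $s \in \Aff^1$, glue the restrictions of $L \oplus U \oplus L^{-1}$ to $X_1$ and $X_2$ by
\begin{equation} \label{eq:glue}
\begin{pmatrix} 1 & sa & c \\ 0 & 1 & sb \\ 0 & 0 & 1 \end{pmatrix}.
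\end{equation}
With two open sets there is no cocycle condition, so we obtain a bundle on $X \times \Aff^1$, that is, a family of bundles $W_s$ of degree zero on $X$. From the matrix we read off that
\[ W_0 = F \oplus U . \]
Multiplying an extension class by a nonzero scalar does not change the middle term. So for $s \neq 0$ there are exact sequences
\begin{equation} \label{eq:seqs}
0 \to E \to W_s \to L^{-1} \to 0 \qquad \text{and} \qquad 0 \to L \to W_s \to Q \to 0 .
\end{equation}

\begin{proposition} \label{prop:stable}
For all but finitely many $s$, the bundle $W_s$ is stable and has a theta divisor.
\end{proposition}

\begin{proof}
Choose $N \in J$ outside $\Theta_F \cup \Theta_U$. The set $S \subset \Aff^1$ on which $h^0(N \otimes W_s) = 0$ is open and contains $0$. For $s \in S$, the bundle $W_s$ has a theta divisor. It is also semistable, because a subsheaf $G$ of positive degree would have $h^0(N \otimes G) \geq \deg G > 0$.

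Let $Y$ be the relative Quot scheme of pairs $(s, G)$, where $s \in S$ and $G \subset W_s$ is a subsheaf of degree zero with $0 < \rank G < \rank W_s$. Only finitely many Hilbert polynomials occur, so $Y$ is projective over $S$ by Grothendieck's theorem \cite[Theorem 2.2.4]{HL}. As $W_s$ is semistable, $G$ and $W_s/G$ are semistable vector bundles of degree zero. By semicontinuity, the subset
\[ Z = \left\{ (s,G) \in Y \ : \ \Hom(G, L^{-1}) \neq 0 \ \text{ and } \ \Hom(L, W_s/G) \neq 0 \right\} \]
is closed. We make two observations.

(i) \textsl{Every pair with $s \neq 0$ belongs to $Z$.} Consider the maps in (\ref{eq:seqs}). If $G \to W_s \to L^{-1}$ were zero, then $G$ would be a subsheaf of $E$. If $L \to W_s \to W_s/G$ were zero, then $W_s/G$ would be a quotient of $Q$. Lemma \ref{lem:EQ} excludes both.

(ii) \textsl{No pair with $s = 0$ belongs to $Z$.} Since $F$ is stable of degree zero, the map $F \to W_0/G$ is either zero or injective. If it is zero, then $W_0/G$ is a quotient of $W_0/F = U$, hence a summand of $U$, and $\Hom(L, W_0/G) = 0$ by (\ref{eq:L}). If it is injective, then $G \cap F = 0$. So $G$ embeds in $U$, hence is a summand of $U$, and $\Hom(G, L^{-1}) = 0$ by (\ref{eq:L}).

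The image of $Z$ in $S$ is closed, and by (ii) it misses $0$, so it is finite. By (i), the bundle $W_s$ is stable for every nonzero $s \in S$ outside this image.
\end{proof}

\subsection{Multiplicities of the theta divisor} \label{sec:mult}

Let $\cP$ be a Poincar\'e bundle on $X \times J$, and $p \colon X \times J \to J$ the projection. Fix a prime divisor $D \subset J$. The local ring $R$ of $J$ at the generic point of $D$ is a discrete valuation ring; let $z$ be a uniformizer. For a bundle $B$ on $X$, let $\cH^j(B)$ be the stalk of $R^j p_*(\cP \otimes B)$ at that point. These are finitely generated $R$-modules. The module $\cH^0(B)$ is torsion free, and the functor $\cH^1$ preserves surjections since the fibres of $p$ are curves.

If $\deg B = 0$, then locally on $J$ the cohomology of $\cP \otimes B$ along the fibres of $p$ is computed by a square matrix of regular functions \cite[\S 5]{M}. When $\Theta_B$ exists, it is by definition cut out by the determinant of this matrix. Diagonalizing the matrix over $R$ gives
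\begin{equation} \label{eq:length}
\mult_D \Theta_B = \length \cH^1(B).
\end{equation}

In \cite{H} the multiple component is detected by a count of sections, which uses the reducedness of $\Theta_V$. Counting lengths makes that hypothesis unnecessary.

\begin{lemma} \label{lem:mult}
Let $0 \to E \to W \to M \to 0$ be any exact sequence of vector bundles with $\deg W = 0$ and $\deg M = 1$, in which $E$ has $U$ as a quotient. If $W$ has a theta divisor, then $\Theta_W \geq \sum (t_i - 1)\Theta_{V_i}$.
\end{lemma}

\begin{proof}
Fix $D$ as above, and put $m_i = \mult_D \Theta_{V_i}$. For general $N \in J$ we have $h^1(N \otimes W) = 0$, hence $h^1(N \otimes M) = 0$ and $h^0(N \otimes M) = 1$. Thus $\cH^0(M) \cong R$. The exact sequence
\[ \cH^0(M) \to \cH^1(E) \to \cH^1(W) \]
shows that $\cH^1(W)$ contains $\cH^1(E)/Re$ for some element $e$. This module surjects onto $\cH^1(U)/Ru$, where $u$ is the image of $e$.

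By (\ref{eq:length}), the module $\cH^1(U) = \bigoplus \cH^1(V_i)^{\oplus t_i}$ has length $\sum t_i m_i$ and is annihilated by $z^{\sum m_i}$. So its cyclic submodule $Ru$ has length at most $\sum m_i$, and
\[ \mult_D \Theta_W \ \geq \ \length \left( \cH^1(U)/Ru \right) \ \geq \ \sum (t_i - 1) m_i . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $W = W_s$ for a general $s \neq 0$. By Proposition \ref{prop:stable}, it is stable and has a theta divisor. Lemma \ref{lem:mult}, applied to the first sequence in (\ref{eq:seqs}), gives the inequality. Finally, $N_0 \otimes W$ contains $N_0 \otimes L = O_X(D_0)$, so $N_0$ lies on $\Theta_W$. By its choice, $N_0$ lies on none of the $\Theta_{V_i}$.
\end{proof}

\begin{remark}
The statements about generic extensions in \cite[Theorems 3.2 and 3.3]{H} also follow. Fix a stable $V$ of degree zero and rank $n$ with a theta divisor, and integers $2 \leq t \leq ng$ and $r \geq tn+2$. Consider all pairs of extensions
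\[ 0 \to L \to E' \to V^{\oplus t} \to 0, \qquad 0 \to E' \to W \to M \to 0, \]
where now $L$ varies in $\Pic^{-1}(X)$, and $M$ varies among stable bundles of degree one and rank $r - tn - 1$. Since $\Hom(V, L) = 0 = \Hom(M, E')$, the extension spaces have constant dimension, and these $W$ form an irreducible family.

The bundle $W_s$ used to prove Theorem \ref{thm:H} belongs to this family. Indeed, let $E' \subset E$ be the preimage of $V^{\oplus t} \subset U$. Then $W_s/E'$ is a quotient bundle of $Q$ of degree one, so it is stable by Lemma \ref{lem:EQ}. By openness, a general $W$ in the family is stable and has a theta divisor. This divisor contains $(t-1)\Theta_V$, by Lemma \ref{lem:mult} with $V^{\oplus t}$ in place of $U$. It is reducible, since it also contains the point $L^{-1}(D_0)$, which is not on $\Theta_V$ for general $L$.
\end{remark}

\section{Symplectic bundles whose theta divisors have multiple components} \label{sec:symp}

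A \textsl{symplectic form} on a bundle is an everywhere nondegenerate alternating bilinear form with values in $O_X$. Symplectic examples are obtained in \cite[\S\S 4--5]{H} through a separate study of liftings. Here it is enough to choose $b$ adjoint to $a$.

\begin{theorem} \label{thm:symp}
In Theorem \ref{thm:main}, suppose that $U = \bigoplus V_i^{\oplus t_i}$ carries a symplectic form $\omega$. Then $W$ can be chosen to carry a symplectic form.
\end{theorem}

\begin{proof}
Choose $a$ and $c$ as in \S\ref{sec:family}, and define $b$ by $\omega(b(m), u) = a(u)\, m$ for local sections $m$ of $L^{-1}$ and $u$ of $U$. Equip $L \oplus U \oplus L^{-1}$ with the symplectic form
\[ \left\langle (l,u,m), (l',u',m') \right\rangle = l m' - l' m + \omega(u,u'). \]
Applying the matrix (\ref{eq:glue}) to both arguments changes this expression by
\begin{multline*}
s \left[ a(u)m' - a(u')m + \omega(u, b(m')) + \omega(b(m), u') \right] \\
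+ \left[ c(m)m' - c(m')m + s^2 \omega(b(m), b(m')) \right].
\end{multline*}
The first bracket vanishes by the definition of $b$. The second is an alternating form on the line bundle $L^{-1}$, so it vanishes too. Hence each $W_s$ is symplectic.

In $W_1$ we have $E^\perp = L$, so the extension $Q = W_1/L$ defined by $b$ is isomorphic to $E^*$. Its nonzero quotient bundles therefore have positive degree. Thus $Q$ is as in Lemma \ref{lem:EQ}, and \S\ref{sec:main} applies unchanged.
\end{proof}

This recovers the existence statement in \cite[Theorem 5.2]{H}:

\begin{corollary}
Let $V \not\cong V^*$ be a stable bundle of degree zero and rank $n$ with a theta divisor, and let $2 \leq t \leq ng$. For every even $r \geq 2tn + 2$, there is a symplectic bundle $W$ of rank $r$, stable as a vector bundle, whose theta divisor exists, is reducible, and contains $(t-1)(\Theta_V + \Theta_{V^*})$.
\end{corollary}

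\begin{proof}
Apply Theorem \ref{thm:symp} to $U = U' \oplus (U')^*$, where $U'$ is the direct sum of $V^{\oplus t}$ and $r/2 - tn - 1$ general line bundles of degree zero.
\end{proof}

\end{document}
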